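# A sharp limit on the ion coupling of an ultra-cold molecular plasma cooled in a supersonic jet, and conditions for strong coupling lasting more than a millisecond

Claude

*Autonomous unpublished manuscript*

The ion Coulomb coupling parameter $\Gamma_i$ that a carrier gas can sustain is derived from an $N$-ion kinetic model containing disorder heating and heat exchange with the electrons. Its maximum over plasma density is the same at every point of an isentropic jet and scales with reservoir pressure and temperature as $p_0^{2/5}/T_0$. Upper and lower bounds on the many-body dynamics show that this limit is sharp. For the *para*-difluorobenzene plasma of Guo *et al.*, the model replaces the estimate of 230–820 by $\Gamma_i\le14$. For a high-pressure helium jet it gives a mean $\Gamma_i>22$ over 1.1 ms, twice the coupling measured with laser cooling.

---

A plasma becomes a liquid, and eventually a solid, when Coulomb energy dominates thermal motion. The relevant ratio is

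$$\Gamma_x=\frac{E_c}{k_BT_x},\qquad E_c=\frac{q^2}{a},\qquad q^2=\frac{e^2}{4\pi\varepsilon_0},\qquad a=\left(\frac{3}{4\pi n}\right)^{1/3}. \tag{1}$$

Here $n$ is the plasma density and $x=i,e,g$ denotes ions, electrons or carrier gas. Thus $\Gamma_g$ is the coupling the ions would have at the gas temperature. The ions crystallize near $\Gamma_i=175$ [1].

In plasmas made from trapped atoms, disorder heating [2] brings $\Gamma_i$ down to 2–4, and three-body recombination keeps $\Gamma_e$ below about 0.2 [3]. Adiabatic expansion has raised $\Gamma_i$ above 5 [4]. The largest directly measured value known to us is $\Gamma_i=11$, reached after 135 µs of laser cooling [5]. Simulations predict about 35 with Rydberg blockade [6] and crystallization with prolonged laser cooling [7].

Supersonic jets offer a route that is open to molecules. Guo *et al.* [8] excited *para*-difluorobenzene (*p*DFB) near the nozzle of an argon jet and detected a plasma 0.5 ms later. Setting $T_i=T_g$, they estimated $\Gamma_i=230$–820, and later about 2000 for NO in neon [9]. Grant and co-workers have since reported millisecond lifetimes in skimmed beams [10]. The removal of disorder heat by neutrals was discussed by Castro *et al.* [11] and simulated at atmospheric pressure by Acciarri *et al.* [12].

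The closest earlier theory is that of Pohl, Pattard and Rost [13]. They showed that electron–ion collisions reduce the coupling obtainable by laser cooling. McQuillen *et al.* [4] observed this heating. The idea of balancing it against ion cooling is taken from these works.

Here we determine the best coupling that jet cooling can sustain and show how to attain it. Ion correlations are retained exactly within the model, without the relaxation-time approximation for the correlation energy used in [4]. All results are analytical.

The model has four ingredients.

i) $N$ classical, singly charged ions of mass $m$ interact by Coulomb forces in a periodic cubic cell with a uniform neutralizing background. The cell travels with the jet and its side grows at a relative rate $H(t)\ge0$. The ions start independent, uniformly distributed and Maxwellian at $T_g$. Their expected kinetic energy in the local flow frame defines $T_i$.

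ii) The ions collide with atoms of mass $m_g$, density $n_g$ and polarizability volume $\alpha$ through the polarization potential. The momentum-transfer rate coefficient is then independent of velocity and equals $k_m=2.21\pi q(\alpha/\mu)^{1/2}$, where $\mu$ is the reduced mass [14].

iii) The electrons exchange heat with the ions at the Landau–Spitzer rate [4]. We use the Coulomb logarithm $\ln\Lambda=\ln(1+0.4\,\Gamma_e^{-3/2})$ fitted to molecular dynamics in [15]. The history $T_e(t)$ is arbitrary, subject to $\Gamma_e\le0.2$.

iv) Other processes deposit a power $wE_c\ge0$ per ion. They include drift through the gas, inelastic collisions, and viscous heating by the anisotropic part of the expansion. Recombination removes randomly chosen ions at arbitrary prescribed times.

We first derive the heat balance. A collision changes the ion energy by $\mu\mathbf V\cdot(\mathbf g'-\mathbf g)$, where $\mathbf V$ is the centre-of-mass velocity and $\mathbf g,\mathbf g'$ are the relative velocities before and after. Averaging over scattering angles gives the power $-\mu k_mn_g\langle\mathbf V\cdot\mathbf g\rangle$. For any velocity distributions with zero mean, $\langle\mathbf V\cdot\mathbf g\rangle=3k_B(T_i-T_g)/(m+m_g)$. Including the electrons, each ion receives the power

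$$P=3\nu k_B(T_g-T_i)+3\nu_ek_B(T_e-T_i), \tag{2}$$

$$\nu=\frac{\mu k_mn_g}{m+m_g},\qquad \nu_e=\frac{4\sqrt{2\pi m_e}\;nq^4\ln\Lambda}{3m(k_BT_e)^{3/2}} .$$

Substituting $nq^4=3E_c^3/(4\pi q^2)$ and $k_BT_e=E_c/\Gamma_e$ gives

$$\frac{\nu_e}{\Gamma_e}=\sqrt{\frac{2m_e}{\pi}}\,\frac{fE_c^{3/2}}{mq^2},\qquad f=\Gamma_e^{1/2}\ln\!\left(1+0.4\,\Gamma_e^{-3/2}\right). \tag{3}$$

The function $f$ varies little. With $y=0.4\,\Gamma_e^{-3/2}$, the derivative $df/dy$ has the sign of $3y/(1+y)-\ln(1+y)$. This expression starts at zero, rises until $y=2$ and then falls, so $f$ has a single maximum, $f=0.828$ at $y=15.8$. At $\Gamma_e=0.2$, $0.01$ and $10^{-4}$ the values are 0.760, 0.599 and 0.129. Hence $0.599\le f\le0.83$ over the usual ultra-cold range $0.01\le\Gamma_e\le0.2$.

Define the balance coupling $\Gamma_b$ by $\nu/\Gamma_b=\nu/\Gamma_g+\nu_e/\Gamma_e$. Putting $E_c=\Gamma_gk_BT_g$ in Eq. (3),

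$$\frac1{\Gamma_b}=\frac1{\Gamma_g}+\frac{\Gamma_g^{3/2}}{Q},\qquad Q=\frac{8.70}{f}\,\frac{m}{m+m_g}\sqrt{\frac{\alpha\mu}{m_e}}\;n_g\left(\frac{q^2}{k_BT_g}\right)^{3/2}, \tag{4}$$

where $8.70=2.21\pi\sqrt{\pi/2}$. Raising the plasma density lowers the first term and raises the second. Their sum is smallest at $\Gamma_g=(2Q/3)^{2/5}$, so

$$\boxed{\;\Gamma_b\le\Gamma_{\max}=\frac35\left(\frac{2Q}{3}\right)^{2/5}.\;} \tag{5}$$

The state of the gas enters only through $n_g/T_g^{3/2}$. This is conserved in the isentropic flow of a monatomic ideal gas, where it equals $p_0/(k_BT_0^{5/2})$. Entropy production and heat release can only reduce it. At given $\Gamma_e$, therefore,

$$\Gamma_{\max}\propto p_0^{2/5}/T_0 \tag{6}$$

throughout an isentropic jet. Neither the nozzle diameter nor the position of the laser changes this value. Table 1 gives examples.

| Ion / carrier | $p_0$ (bar) | $T_0$ (K) | $fQ$ | $\Gamma_{\max}$ | Earlier estimate |
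|---|---|---|---|---|---|
| *p*DFB⁺ / Ar | 1 | 293 | 645 | 7.3–8.3 | 230–820 [8] |
| NO⁺ / Ne | 3 | 293 | 490 | 6.5–7.5 | 2000 [9] |
| NO⁺ / ⁴He | 200 | 293 | $1.88\times10^4$ | 28–32 | |
| NO⁺ / ³He | 10 | 10 | $4.0\times10^6$ | 240–270 | |

Table 1: Equation (5) for $0.01\le\Gamma_e\le0.2$ and an ideal, uncondensed carrier. The polarizabilities of Ar, Ne and He are 1.64, 0.396 and 0.205 Å³. Collisions with the neutral seed are omitted.

A real plasma starts far from balance, expands, and stores energy in its correlations. We now prove three bounds that connect Eq. (5) to its actual evolution.

The first holds at every instant. Let $K$ be the kinetic energy of the ions, and let $U$ be the sum over pairs of the periodic Coulomb potential with zero spatial mean. The Lieb–Narnhofer inequality [16] gives $U\ge-\frac9{10}NE_c$ for every configuration.

In the periodic cell this follows by smearing each ion over a ball of radius $a$. The field energy of the smeared system is non-negative, and overlapping balls repel less than points. The self-energy and background corrections are $\frac35E_c$ and $\frac3{10}E_c$ per ion. The interaction of an ion with its own images is negative in a cubic cell, so leaving it out of $U$ preserves the inequality.

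The energy above this floor therefore satisfies

$$\delta\equiv\frac{\langle K+U\rangle}{NE_c}+\frac9{10}\ \ge\ \frac{3}{2\Gamma_i},\qquad \delta(0)=\frac9{10}+\frac3{2\Gamma_g(0)}, \tag{7}$$

where the initial value follows from $\langle U\rangle=0$ for independent ions.

Coulomb forces conserve $K+U$. Dilation changes $K$, $U$ and $E_c$ at the rates $-2HK$, $-HU$ and $-HE_c$, so the unknown correlation energy cancels from $d\delta/dt$. Write $\nu_*=\nu+\nu_e$. Between recombination events, Eq. (2) then gives the exact relation

$$\frac{d\delta}{dt}=\frac{3\nu}{\Gamma_b}-\frac{3(\nu_*+H/2)}{\Gamma_i}+w. \tag{8}$$

Removing a random ion lowers $E_c$ and so raises the kinetic part of $\delta$. It multiplies $\langle U\rangle/(NE_c)$ by $\frac{N-2}{N-1}\left(\frac N{N-1}\right)^{1/3}<1$. Thus $\delta$ increases if $\langle U\rangle\le0$, and remains above $9/10$ otherwise.

Now choose a constant $G\ge2$ such that, throughout the flight,

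$$G\ge\Gamma_{\max}\left(1+\frac{H}{2\nu}\right)+\Gamma_e. \tag{9}$$

The term $H/2\nu$ accounts for adiabatic cooling and is small while the jet is collisional. By definition $\Gamma_b\nu_e/\nu\le\Gamma_e$, so $\Gamma_b(\nu_*+H/2)/\nu\le G$. Equation (8) yields

$$\frac{d\delta}{dt}\ge3\left(\nu_*+\frac H2\right)\left(\frac1G-\frac1{\Gamma_i}\right). \tag{10}$$

Initially $\delta>3/(2G)$, and recombination cannot carry it below that level. If $\delta$ were below that level, Eq. (7) would give $\Gamma_i>G$, and Eq. (10) would make $\delta$ increase. Consequently

$$\delta(t)\ge\frac3{2G}\quad\text{at all times.} \tag{11}$$

No equilibrium assumption has been used. Suppose in addition that the ions are in local equilibrium once disorder heating has brought $\Gamma_i$ below $G$. Then $\langle U\rangle<0$, and $\delta$ is a decreasing function of $\Gamma_i$ alone, because the heat capacity is positive. Equation (10) forbids $\delta$ to fall while $\Gamma_i\ge G$, so from then on

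$$\Gamma_i(t)\le G. \tag{12}$$

The second bound shows that disorder heating does not prevent the limit from being reached. Let $s=\int_0^t\nu_*\,dt'$, and write $\overline X=s^{-1}\int_0^t\nu_*X\,dt'$ for the collision-weighted time average. Let $W$ be $\int w\,dt'$ plus the jumps of $\delta$ at recombination events. Integrating Eq. (8), with $H\ge0$, $\nu\le\nu_*$ and $\delta(t)\ge0$, gives

$$\frac1{\overline{\Gamma_i}}\ \le\ \overline{\Gamma_i^{-1}}\ \le\ \overline{\Gamma_b^{-1}}+\frac{\delta(0)+W}{3s}. \tag{13}$$

The first step is Jensen's inequality. Disorder heating thus adds at most $0.3/s$ to the mean inverse coupling, for any $N$ and however the correlations develop.

The third bound matches Eq. (13) from above. It needs neither local equilibrium nor isotropic expansion, and it allows any screening of the ion forces. We take the heavy-ion limit, in which collisions act as friction and independent white noise:

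$$d\mathbf r_j=(A\mathbf r_j+\mathbf c_j)\,dt,\qquad d\mathbf c_j=\left(\frac{\mathbf F_j}{m}-A\mathbf c_j-\nu_*\mathbf c_j\right)dt+\sqrt{\frac{2\nu_*k_BT_*}{m}}\;d\mathbf B_j .$$

Here $A(t)$ is the velocity gradient that deforms the cell, with $\operatorname{tr}A=3H$, and $T_*=(\nu T_g+\nu_eT_e)/\nu_*$. The $\mathbf B_j$ are Wiener processes. The forces $\mathbf F_j$ may depend on all positions and on time.

Let $\rho$ be the $N$-ion distribution, with positions measured in cell units. Define the entropy and Fisher information per ion,

$$h=-\frac1N\int\rho\ln\rho,\qquad I=\frac1N\int\frac{|\nabla_c\rho|^2}{\rho}.$$

The forces preserve phase-space volume, so the Fokker–Planck equation gives

$$\dot h=-3H-3\nu_*+\frac{\nu_*k_BT_*}{m}\,I .$$

We use three standard facts [17]. First, the Cauchy–Schwarz inequality applied to $3N=-\int\mathbf c\cdot\nabla_c\rho$ gives $I\ge3m/(k_BT_i)$. Second, deleting a random particle cannot lower the entropy per particle (Han's inequality). Third, $h$ cannot exceed its value for independent, uniform, Maxwellian ions at $T_i$, and it equals that value at $t=0$.

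With $R=\exp\int_0^tH\,dt'$ and $Y=\int_0^t\nu_*(T_*/T_i)\,dt'$, these facts give

$$\tfrac32\ln\frac{T_i(t)}{T_i(0)}\ \ge\ h(t)-h(0)\ \ge\ 3(Y-s)-3\ln R .$$

Let $M\ge1$ bound $T_*R^2/T_i(0)$ over the interval. Then

$$\frac{d}{dt}e^{2Y}=2\nu_*\frac{T_*}{T_i}\,e^{2Y}\le2\nu_*Me^{2s}=M\frac{d}{dt}e^{2s},$$

so $Y\le s+\frac12\ln M$. Finally, $\Gamma_i=(T_*/T_i)\,\Gamma_b\nu_*/\nu$ and $\Gamma_b\nu_*/\nu\le\Gamma_{\max}+\Gamma_e$. Therefore

$$\overline{\Gamma_i}\le\sup_t\,(\Gamma_{\max}+\Gamma_e)\left(1+\frac{\ln M}{2s}\right). \tag{14}$$

Equations (13) and (14) establish sharpness. Fix the reservoir, $\Gamma_e$ and the ratio $z/d$ of distance to nozzle diameter, and take $W=0$. Ionize at the optimum density and follow the plasma with the gas from $z$ to $(1+\eta)z$. The flight time and $s$ grow in proportion to $d$, while $M$ stays fixed. Letting $d\to\infty$ and then $\eta\to0$ confines the limiting mean coupling between $\Gamma_{\max}$ and $\Gamma_{\max}+0.2$.

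We now apply these results to the experiment of Ref. [8]. Its gas density, $2.247\times10^{17}\,\mathrm{cm^{-3}}$ at $z=2$ mm, gives $\nu=2.63\times10^7(2\,\mathrm{mm}/z)^2\,\mathrm{s^{-1}}$. A plasma carried with the gas has $n\propto z^{-2}$ and $H=2u/(3z)$, with $u=0.64$ mm/µs. Thus $H/2\nu\le0.65$ all the way to the spectrometer at 320 mm. For $0.01\le\Gamma_e\le0.2$, Eq. (9) is satisfied by $G=14$. Equation (12) then gives $\Gamma_i\le14$, whatever the ionization yield, laser position or recombination loss.

The conclusion has a wide margin. Allow an expansion rate three times larger and $\Gamma_e$ as small as $10^{-4}$, which means $k_BT_e>100$ eV at the quoted plasma density. Then $\Gamma_{\max}\le15.4$ and $G=46$ suffices. Even without local equilibrium, Eq. (11) gives $\delta>0.032$. A crystal at $\Gamma_i=230$ has $\delta\approx0.9-0.896+3/230=0.017$, from its Madelung and thermal energies [1]. The plasma never gets down to that energy. Raising $\Gamma_{\max}$ from 8.3 to 230 would require a 4000-fold increase in $Q$.

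The earlier estimate is too high for two separate reasons. It combines the density at 2 mm with temperatures of 0.2–0.7 K, whereas the isentrope gives $T_g\approx13$ K at that point. It also omits heating by the electrons. At the quoted $n=2.2\times10^{14}\,\mathrm{cm^{-3}}$, Eq. (3) with $f\ge0.599$ gives $\nu_e/\Gamma_e\ge1.1\times10^6\,\mathrm{s^{-1}}$. Even argon at absolute zero would leave $\Gamma_b<24$.

None of this disputes the measured lifetime. The bounds also do not cover the strongly coupled electrons conjectured in [8]. Such a state would have to evade recombination heating [3], and its electrons could no longer be treated as a uniform background.

The same theory shows how to do better. One should use a carrier of high phase-space density, and ionize a very small fraction of it far downstream. Helium is the natural choice, since pulsed helium beams have reached temperatures below 1 mK [18].

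Consider a trace of NO in helium at 200 bar and 293 K, with $d=2$ mm. We use the centre-line density $n_g=0.15\,n_0(d/z)^2$ implied by [8], where $n_0=p_0/k_BT_0$, and $u=1.74$ km/s. At $z=1$ m this gives

$$n_g=2.97\times10^{15}\,\mathrm{cm^{-3}},\qquad T_g=20.8\ \mathrm{mK},\qquad \nu=1.92\times10^5\,\mathrm{s^{-1}}.$$

Create a plasma there with $\Gamma_g=32$ and $\Gamma_e=0.02$, that is, $n=1.5\times10^7\,\mathrm{cm^{-3}}$ and $T_e=33$ K. Follow it with the gas to $z=3$ m, which takes 1.15 ms.

Over this flight $s\ge73$, and $\Gamma_g\propto z^{2/3}$ rises to 66.6. Since $f\le0.83$, we have $Q\ge2.26\times10^4$. The expression for $1/\Gamma_b$ in Eq. (4) is convex in $\Gamma_g$, so its endpoint values give $1/\Gamma_b\le0.0393$ throughout. Equation (13) becomes

$$\overline{\Gamma_i}\ \ge\ \left(0.0393+\frac{0.947+W}{219}\right)^{-1}. \tag{15}$$

For $W\le0.3$, the mean coupling exceeds 22 over more than 1.1 ms, with the initial disorder heating included in the average. It still exceeds the measured value of 11 [5] if $W$ is as large as 10, which is eleven times the maximum disorder heat.

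The following estimates indicate the size of $W$ and are not part of the proofs. In a cloud of scale $L=5$ cm, the ambipolar drift is $v_d\approx k_BT_e/(\mu k_mn_gL)\approx1$ m/s. It displaces the ions by a millimetre or two, and its heating $w=\nu m_gv_d^2/E_c$ [14] contributes about 0.1 to $W$. Dissociative recombination with a coefficient of up to $10^{-5}\,\mathrm{cm^3\,s^{-1}}$ removes at most 6% of the ions and contributes a few hundredths.

We have not bounded helium condensation, attachment of helium to the ions, or quantum corrections to $k_m$ at millikelvin temperatures. Equation (15) is therefore a prediction of the model that needs an experimental test. These effects are more serious for the ³He entry in Table 1, which only locates the reservoir conditions at which the model permits crystallization.

The requirement for crystallization can be stated independently of the ion. For ⁴He with $f\ge0.599$, Eqs. (4) and (5) give

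$$\Gamma_{\max}\le650\,(n_g\lambda^3)^{2/5} \tag{16}$$

for every ion mass, where $\lambda$ is the thermal de Broglie wavelength of the atoms. A coupling of 175 requires $n_g\lambda^3\gtrsim0.04$. A coupling of 820 would require $n_g\lambda^3>1$, where helium ceases to be a classical gas.

In summary, the ion coupling that a supersonic jet can sustain is set by the phase-space density of its carrier gas, through $\Gamma_{\max}=\frac35(2Q/3)^{2/5}$. Within the stated model this limit is sharp, and disorder heating affects the mean inverse coupling by at most $0.3/s$. The values estimated for the argon and neon jets lie more than an order of magnitude above the limit. A dilute molecular plasma in a high-pressure helium jet is predicted to hold a mean coupling above 22 for more than twice the 0.5 ms observed in [8].

[1] D. H. E. Dubin and T. M. O'Neil, Rev. Mod. Phys. **71**, 87 (1999).

[2] M. S. Murillo, Phys. Rev. Lett. **87**, 115003 (2001).

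[3] F. Robicheaux and J. D. Hanson, Phys. Rev. Lett. **88**, 055002 (2002).

[4] P. McQuillen, T. Strickler, T. Langin and T. C. Killian, Phys. Plasmas **22**, 033513 (2015); arXiv:1501.06944.

[5] T. K. Langin, G. M. Gorman and T. C. Killian, Science **363**, 61 (2019).

[6] G. Bannasch, T. C. Killian and T. Pohl, Phys. Rev. Lett. **110**, 253003 (2013).

[7] T. Pohl, T. Pattard and J. M. Rost, Phys. Rev. Lett. **92**, 155003 (2004).

[8] J. Guo, M. Varnasseri, M. Riese and K. Müller-Dethlefs, arXiv:0904.2275 (2009).

[9] J. Guo, M. Varnasseri, M. Riese and K. Müller-Dethlefs, arXiv:0904.2280 (2009).

[10] R. Haenel *et al.*, Phys. Rev. A **96**, 023613 (2017); J. Sous and E. Grant, Phys. Rev. Lett. **120**, 110601 (2018).

[11] J. Castro *et al.*, "The role of collisions and strong coupling in ultracold plasmas", arXiv:1201.0789.

[12] M. D. Acciarri, C. Moore and S. D. Baalrud, arXiv:2207.11351 (2022).

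[13] T. Pohl, T. Pattard and J. M. Rost, J. Phys. B **38**, 343 (2005); arXiv:physics/0410016.

[14] G. H. Wannier, Bell Syst. Tech. J. **32**, 170 (1953).

[15] G. Dimonte and J. Daligault, Phys. Rev. Lett. **101**, 135001 (2008).

[16] E. H. Lieb and H. Narnhofer, J. Stat. Phys. **12**, 291 (1975).

[17] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006), Ch. 17.

[18] J. Wang *et al.*, Phys. Rev. Lett. **60**, 696 (1988).
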